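\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\title{Divisors of degree $g-1$ \& Brill--Noether general chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Pflueger and Solomon that a chain of twice-marked graphs with general transmission and large enough torsion orders is Brill--Noether general. The proof uses one inequality on the ranks of divisors of degree $g-1$ in place of the theory of Demazure products, and it assumes only the Riemann--Roch theorem for graphs. It works under a strictly weaker hypothesis, in which submodularity plays no part. We also give short proofs that evenly marked theta graphs have general transmission, and that no hyperelliptic graph of genus at least $3$ has $k$-general transmission with $k \geq 3$.
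\end{abstract}

\section{Introduction}

This paper revisits the Brill--Noether general graphs constructed by Pflueger and Solomon in \cite{PS}. Those graphs are chains, built by attaching one link at a time, and the original proof determines how a two-parameter family of ranks changes with each new link. We show that a one-parameter family of upper bounds is enough. Each bound involves a single divisor on the new link, whose degree is one less than the genus of that link.

We first recall the three notions of generality that appear in the theorem. Our conventions for graphs and divisors are in Section \ref{ssec:conventions}.

\subsection{Generality of unmarked and once-marked graphs}

A graph of genus $g$ is \emph{Brill--Noether general} if $(r+1)(g-d+r) \leq g$ whenever it has a divisor of degree $d$ and rank at least $r \geq 0$. Baker \cite{Baker} conjectured that such graphs exist in every genus, and Cools, Draisma, Payne and Robeva \cite{CDPR} found them among chains of loops. The following version with a marked vertex comes from \cite{Pfl17}.

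\begin{defi}
Let $D$ be a divisor on a graph $G$ of genus $g$, and let $v$ be a vertex. For $i \geq 0$, let $s_i$ be the least integer $t$ with $r(D+tv) \geq i$. The \emph{Weierstrass partition} $\lambda(D,v)$ has parts $\lambda_i = i+g-\deg D-s_i$ and size $|\lambda(D,v)| = \sum_{i \geq 0} \lambda_i$. The marked graph $(G,v)$ is \emph{Brill--Noether general} if $|\lambda(D,v)| \leq g$ for every $D$.
\end{defi}

\subsection{Generality of twice-marked graphs}

Given a graph $G$ with marked vertices $u,v$, put
$$\Delta(D) = r(D) - r(D-u) - r(D-v) + r(D-u-v).$$
Following \cite{Pfl22}, call $D$ \emph{submodular} if $\Delta(D+au-bv) \geq 0$ for all $a,b \in \Z$. These numbers then form a permutation matrix (Lemma \ref{lem:tau}). The \emph{transmission permutation} $\tau_D$ sends $b$ to the unique $a$ with $\Delta(D+au-bv) = 1$.

An \emph{inversion} of $\tau_D$ is a pair $(m,n)$ with $m<n$ and $\tau_D(m) > \tau_D(n)$. Suppose that $k$ is a positive integer with $ku \sim kv$; the least such $k$ is the \emph{torsion order}. Translation by $(k,k)$ then permutes the inversions, and $\inv_k(\tau_D)$ denotes the number of orbits.

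\begin{defi}
A twice-marked graph $(G,u,v)$ of genus $g$ has \emph{$k$-general transmission} if $ku \sim kv$ and every divisor $D$ is submodular with $\inv_k(\tau_D) \leq g$.
\end{defi}

\subsection{Summary of results}

Our main purpose is to prove the following theorem.

\begin{theorem}[{\cite[Theorem 1.13]{PS}}]\label{thm:chain}
For $1 \leq i \leq \ell$, let $(G_i,u_i,v_i)$ be a twice-marked graph of genus $g_i$ with $k_i$-general transmission. Let $G$ be the chain formed by identifying $v_i$ with $u_{i+1}$ for $1 \leq i < \ell$.
\begin{enumerate}[label=\arabic*)]
\item If $k_i > g_1 + \dots + g_i$ for every $i$, then $(G,v_\ell)$ is Brill--Noether general.
\item If $k_i > \min\{g_1+\dots+g_i,\ g_i+\dots+g_\ell\}$ for every $i$, then $G$ is Brill--Noether general.
\end{enumerate}
\end{theorem}

The proof uses just one consequence of general transmission, to which we give a name.

\begin{defi}
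Let $(G,u,v)$ have genus $g$, and suppose that $ku \sim kv$. For a divisor $L$ of degree $g-1$, put
$$N_k(L) = \sum_{t \in \Z/k\Z} \Big( r\big(L+t(u-v)\big)+1 \Big).$$
We call $(G,u,v)$ \emph{$k$-sparse} if $N_k(L) \leq g$ for every such $L$. This condition is symmetric in $u$ and $v$.
\end{defi}

\begin{example}\label{eg:cycle}
A twice-marked cycle of torsion order $k$ is $k$-sparse. Indeed, the $k$ classes $L+t(u-v)$ are distinct and have degree $0$, so at most one contributes to $N_k(L)$, and it contributes $1$.
\end{example}

A double count shows that $k$-general transmission implies $k$-sparseness (Proposition \ref{prop:count}). Theorem \ref{thm:chain} is therefore a special case of the next statement.

\begin{theorem}\label{thm:sparse}
Both parts of Theorem \ref{thm:chain} hold if each $(G_i,u_i,v_i)$ is only assumed to be $k_i$-sparse.
\end{theorem}

The idea is to count the boxes of a Weierstrass partition by diagonals. Attaching a $k$-sparse link of genus $g'$ adds at most $g'$ boxes to any $k$ consecutive diagonals. The nonempty diagonals of a partition are consecutive, so if no $k$ consecutive diagonals contain $k$ boxes, then some $k$ consecutive diagonals contain all the boxes.

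The new graphs in \cite{PS} come from applying Theorem \ref{thm:chain} to cycles and to the theta graphs below. We reprove this ingredient too. The terminology is recalled in Section \ref{ssec:theta}.

\begin{theorem}[{\cite[Theorem 1.12]{PS}}]\label{thm:theta}
Let $G$ be a theta graph, with $u$ and $v$ interior to distinct strands.
\begin{enumerate}[label=\arabic*)]
\item Every divisor on $(G,u,v)$ is submodular.
\item If $(G,u,v)$ is evenly marked and has torsion order $k$, then it has $k$-general transmission.
\end{enumerate}
\end{theorem}

Sparseness also accounts for the failure of general transmission on banana graphs of higher genus. For banana graphs the next statement is \cite[Theorem 1.17]{PS}, which is proved there by cases on the positions of the marked points.

\begin{theorem}\label{thm:hyp}
Let $G$ be a graph of genus $g \geq 3$ with a divisor of degree $2$ and positive rank, such as a banana graph. Then $(G,u,v)$ does not have $k$-general transmission for any vertices $u,v$ and any $k \geq 3$.
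\end{theorem}

The proof of Theorem \ref{thm:chain} consists of Sections \ref{sec:background}, \ref{ssec:count} and \ref{sec:chains}. We do not revisit the other results of \cite{PS}, such as the classification of markings with non-submodular divisors or the quadratic lower bounds on inversions.

\subsection{Relation to earlier work}

The only earlier proof of Theorem \ref{thm:chain} that we know is the one in \cite[\S 6]{PS}. (The revised version of that paper reports a Lean verification, which we have not examined.) It relies on the existence and associativity of a Demazure product on almost-sign-preserving permutations of $\Z$, on a formula for products with simple reflections \cite{PflDem}, and on the theorem that gluing graphs corresponds to this product \cite{Pfl22}. It then bounds sign-changing inversions by induction on length in the affine symmetric group. None of these steps is needed here. We never form the transmission permutation of a chain, and we use only the easy half of the formula for rank across a cut vertex \cite[Proposition 3.15]{Pfl22}.

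Several of our ingredients have precedents. Proposition \ref{prop:count} is a periodic form of the inequality of Diaconis and Graham \cite{DG} that half the total displacement of a permutation is at most its number of inversions. Petersen and Tenner \cite{PT} study the former quantity under the name \emph{depth}. For chains of cycles, diagonals taken modulo the torsion order already govern the displacement tableaux of \cite{Pfl17}. The principle that a small partition cannot span a whole period is used there and in \cite[Lemma 6.12]{PS}. For theta graphs, sparseness amounts to the non-recurrence condition of \cite{PS}. We also keep the strategy of \cite{PS}, which is to attach one link at a time and then join two half-chains. Our contribution is the observation that sparseness suffices for links of every genus, by way of inequality \eqref{eq:step}.

\section{Background}\label{sec:background}

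\subsection{Conventions and basic facts}\label{ssec:conventions}

Graphs are finite, connected and loopless, and may have parallel edges. The genus is $g = \#E(G)-\#V(G)+1$. A divisor is an integer combination of vertices. For $f: V(G) \to \Z$, the principal divisor $\dv f$ has coefficient $\sum (f(w)-f(w'))$ at $w$, the sum being over the edges $ww'$ at $w$. We write $D \sim D'$ if $D-D'$ is principal, and $|D|$ for the set of effective divisors equivalent to $D$. The canonical divisor is $K = \sum_w (\operatorname{val}(w)-2)w$. We abbreviate $\max\{t,0\}$ to $t^+$.

Let $h^0(D)$ be the least degree of an effective divisor $E$ with $|D-E| = \emptyset$. The rank of $D$ is $r(D) = h^0(D)-1$. Directly from the definition, $h^0$ vanishes in negative degree, and
\begin{equation}\label{eq:onechip}
h^0(D) \leq h^0(D+w) \leq h^0(D)+1 \quad \text{for every vertex } w.
\end{equation}
Put $h^1(D) = h^0(K-D)$. The one result that we use without proof is the Riemann--Roch theorem of Baker and Norine \cite{BN}: every divisor $D$ satisfies
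$$h^0(D)-h^1(D) = \deg D-g+1.$$

\subsection{Ranks from transmission permutations}

The following facts are from \cite{Pfl22}; we include the proof.

\begin{lemma}\label{lem:tau}
If $D$ is submodular on $(G,u,v)$, then $\tau = \tau_D$ is a well-defined permutation of $\Z$, and
\begin{align}
h^0(D+au-bv) &= \#\{n \geq b:\ \tau(n) \leq a\}, \label{eq:h0}\\
h^1(D+au-bv) &= \#\{n < b:\ \tau(n) > a\}. \label{eq:h1}
\end{align}
If $ku \sim kv$, then $\tau(n+k) = \tau(n)+k$ for all $n$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $\Delta$ may be computed with either $h^0$ or $h^1$ in place of $r$. In particular it vanishes outside degrees $0,\dots,2g$, so the sums below are finite. The sum of any row or column of the matrix $\big(\Delta(D+au-bv)\big)_{a,b}$ telescopes to $h^0(E)-h^0(E-w)$, where $w \in \{u,v\}$ and $E$ has large degree. This difference is $1$. Since the entries are nonnegative integers, we have a permutation matrix.

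The sum of $\Delta(D+a'u-b'v)$ over $a' \leq a$, $b' \geq b$ telescopes to $h^0(D+au-bv)$, and the sum over $a'>a$, $b'<b$ telescopes to $h^1(D+au-bv)$. This proves \eqref{eq:h0} and \eqref{eq:h1}. The last claim holds because $\Delta$ depends only on the divisor class.
\end{proof}

\subsection{Diagonals of Weierstrass partitions}

For a divisor $L$ of degree $g-1$ on a marked graph $(G,v)$, define
$$e_{L,v}(t) = h^0(L+tv)-t^+ \qquad (t \in \Z).$$
As the next proof shows, these numbers are the lengths of the diagonals of the Young diagram of $\lambda(L,v)$.

\begin{lemma}\label{lem:diag}
The function $e_{L,v}$ is nonnegative, and its support is an interval of integers, possibly empty. The marked graph $(G,v)$ is Brill--Noether general if and only if $\sum_{t \in \Z} e_{L,v}(t) \leq g$ for every $L$ of degree $g-1$.
\end{lemma}

\begin{proof}
For the divisor $L$ we have $\lambda_i = i+1-s_i$, and $s_i \leq i+1$ by Riemann--Roch. Now $h^0(L+tv)$ counts the indices $i \geq 0$ with $s_i \leq t$, while $t^+$ counts those with $i+1 \leq t$. Hence
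$$e_{L,v}(t) = \#\{i \geq 0:\ s_i \leq t \leq i\}, \qquad \text{and so} \qquad \sum_{t \in \Z} e_{L,v}(t) = |\lambda(L,v)|.$$
Adding a multiple of $v$ to a divisor does not change its Weierstrass partition, so generality may be tested in degree $g-1$. Finally, by \eqref{eq:onechip} the function $e_{L,v}$ is nondecreasing on $t \leq 0$ and nonincreasing on $t \geq 0$, so its support is an interval.
\end{proof}

\section{Sparseness and k-General Transmission}

In this section we compare $\inv_k$ with $N_k$, and then apply the comparison to banana graphs.

\subsection{Counting inversions}\label{ssec:count}

\begin{prop}\label{prop:count}
Let $(G,u,v)$ have genus $g$, with $ku \sim kv$. Let $D$ be a submodular divisor of degree $g$, and put $\tau = \tau_D$ and $D_n = D+\tau(n)u-nv$. Then
\begin{equation}\label{eq:count}
\inv_k(\tau) = N_k(D-u) + \sum_{n=0}^{k-1} \min\{r(D_n),\, h^1(D_n)\},
\end{equation}
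and each term of the sum is nonnegative. In particular, a twice-marked graph with $k$-general transmission is $k$-sparse.
\end{prop}

\begin{proof}
If a subset of $\Z^2$ is invariant under translation by $(k,k)$, we may count its orbits by restricting either coordinate to $\{0,\dots,k-1\}$. By \eqref{eq:h0}, $h^0(D-u+t(u-v))$ is the number of $n$ with $\tau(n) < t \leq n$. Counting the orbits of such pairs $(t,n)$ in both ways gives
$$N_k(D-u) = \sum_{n=0}^{k-1} (n-\tau(n))^+.$$
By \eqref{eq:h1}, the number of inversions with second entry $n$ is $h^1(D_n)$, so
$$\inv_k(\tau) = \sum_{n=0}^{k-1} h^1(D_n).$$
Riemann--Roch gives $n-\tau(n) = h^1(D_n)-r(D_n)$. Thus \eqref{eq:count} follows term by term from the identity $x = (x-y)^+ + \min\{x,y\}$. Also $r(D_n) \geq 0$, since $n$ itself is counted in the formula \eqref{eq:h0} for $h^0(D_n)$. For the last assertion, apply \eqref{eq:count} to $D = L+u$, where $L$ is any divisor of degree $g-1$.
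\end{proof}

\subsection{Theta graphs}\label{ssec:theta}

A \emph{banana graph} of genus $g$ consists of two vertices $x,y$ joined by $g+1$ internally disjoint paths, called \emph{strands}. It is a \emph{theta graph} if $g=2$. Label the vertices along strand $\alpha$ as $x = w_{\alpha,0}, w_{\alpha,1}, \dots, w_{\alpha,n_\alpha} = y$. Firing the interior vertices one at a time shows that the class $\epsilon_\alpha = [w_{\alpha,i+1}-w_{\alpha,i}]$ is independent of $i$. Therefore
\begin{equation}\label{eq:strand}
[w_{\alpha,i}-x] = i\epsilon_\alpha \qquad \text{and} \qquad n_\alpha \epsilon_\alpha = [y-x].
\end{equation}
For $w = w_{\alpha,i}$, put $\overline{w} = w_{\alpha,n_\alpha-i}$. Then $w+\overline{w} \sim x+y$, so $x+y$ has positive rank. On a theta graph, $x+y = K$.

A twice-marked theta graph is \emph{evenly marked} if $u = w_{\alpha,cn_\alpha}$ and $v = w_{\beta,cn_\beta}$ for two strands $\alpha \neq \beta$ and a rational number $0<c<1$.

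\begin{lemma}\label{lem:diff}
Let $G$ be a theta graph.
\begin{enumerate}[label=\arabic*)]
\item Distinct vertices are not equivalent. Hence a divisor of degree $1$ has $h^0 = 1$ if it is equivalent to a vertex, and $h^0 = 0$ otherwise.
\item Let $p,q$ be interior to distinct strands. If vertices $p',q'$ satisfy $p'-q' \sim p-q$, then $(p',q')$ is $(p,q)$ or $(\overline{q},\overline{p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $E$ and $E-\dv f$ are distinct effective divisors. The set $S$ on which $f$ is maximal is a proper subset of $V(G)$, and at most $E(w)$ edges leave $S$ at each $w \in S$. Deleting these edges disconnects $G$. But $G$ stays connected after deleting one edge, or two edges on distinct strands. So a single vertex is the only effective divisor in its class, which gives 1), and the same is true of $p+\overline{q}$. In 2) we have $p'+\overline{q'} \sim p+\overline{q}$, so these two divisors are equal.
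\end{proof}

The proof below borrows two steps from \cite{PS}: the reduction to degree $2$, and the formula for the multiples of $u-v$.

\begin{proof}[Proof of Theorem \ref{thm:theta}]
1) Suppose that $\Delta(D)<0$. By \eqref{eq:onechip},
\begin{equation}\label{eq:bad}
h^0(D) = h^0(D-u) = h^0(D-v) = h^0(D-u-v)+1.
\end{equation}
Riemann--Roch gives $\Delta(K+u+v-D) = \Delta(D)$, so we may assume that $\deg D \leq 2$. Both $|D-u|$ and $|D-v|$ are nonempty and $u \not\sim v$, so $\deg D = 2$. Thus $D \sim u+q' \sim v+p'$ for some vertices $p',q'$, and the common value in \eqref{eq:bad} is $1$. By Lemma \ref{lem:diff}, $q'$ is $v$ or $\overline{u}$. In the first case $h^0(D-u-v) = 1$, and in the second $h^0(D) = h^0(K) = 2$. Both contradict \eqref{eq:bad}.

2) Let $t \in \Z$, and let $\phi$ be the fractional part of $tc$. Since $n_\alpha\epsilon_\alpha = n_\beta\epsilon_\beta$, Equation \eqref{eq:strand} gives
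$$t(u-v) \sim w_{\alpha,\phi n_\alpha} - w_{\beta,\phi n_\beta}.$$
If this is equivalent to a difference of two distinct vertices, then $\phi \neq 0$, and by Lemma \ref{lem:diff} one of those vertices is interior to strand $\alpha$ and the other to strand $\beta$. Three vertices cannot be pairwise related in this way. So for $L$ of degree $1$, at most two of the $k$ distinct classes $L+t(u-v)$ contain a vertex. That is, $N_k(L) \leq 2$.

Since $\tau_{D+u} = \tau_D-1$, it suffices to bound $\inv_k(\tau_D)$ when $\deg D = 2$. For this we show that the sum in \eqref{eq:count} vanishes. A nonzero term would have $r(D_n) \geq 1$, hence $\deg D_n \geq 2$, and also $|K-D_n| \neq \emptyset$. Together these force $D_n \sim K$. But $\Delta(D_n) = 1$ by definition, whereas $\Delta(K) = 2-1-1+h^0(\overline{u}-v) = 0$.
\end{proof}

\begin{rema}
Sparseness is strictly weaker than general transmission. Take the theta graph with three strands of length $1$, marked at its two vertices. It has torsion order $3$, and it is $3$-sparse because there are only two vertices. If it had $3$-general transmission, then $\Delta(K) = 1$ would give $\tau_K(0) = 0$, and \eqref{eq:count} would give $\inv_3(\tau_K) \geq N_3(v)+1 = 3$.
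\end{rema}

\subsection{Hyperelliptic graphs of genus at least 3}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Suppose that $ku \sim kv$ with $k \geq 3$. Let $H$ have degree $2$ and positive rank, and put $m = \lfloor g/2 \rfloor$. Each copy of $H$ can supply one chip at any vertex, so $h^0(mH) \geq m+1$. We use \eqref{eq:onechip} to bound the three terms $t = -1,0,1$ of $N_k(L)$.

If $g = 2m+1$, then $m \geq 1$, and $L = mH$ has $N_k(L) \geq m+(m+1)+m > g$. If $g = 2m$, then $m \geq 2$, and $L = mH-u$ has $N_k(L) \geq (m-1)+m+m > g$. So $(G,u,v)$ is not $k$-sparse, and the theorem follows from Proposition \ref{prop:count}.
\end{proof}

\section{Chains of sparse graphs}\label{sec:chains}

We now prove Theorem \ref{thm:sparse}. Until the final proof, $G$ denotes the graph obtained from two graphs $G_1,G_2$ of genera $g_1,g_2$ by identifying a vertex of one with a vertex of the other, and $w$ denotes the resulting vertex. Its genus is $g = g_1+g_2$. Since chips at $w$ may be assigned to either side, every divisor of degree $g-1$ on $G$ can be written as
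\begin{equation}\label{eq:split}
L = L_1+L_2+w, \qquad \text{where $L_i$ is a divisor of degree $g_i-1$ on $G_i$.}
\end{equation}
A subscript on $h^0$ indicates the graph on which it is computed.

\begin{lemma}\label{lem:glue}
For any divisors $D_1$ on $G_1$ and $D_2$ on $G_2$,
$$h^0_G(D_1+D_2+w) \leq h^0_{G_1}(D_1)+h^0_{G_2}(D_2).$$
\end{lemma}

\begin{proof}
Choose an effective divisor $E_i$ on $G_i$, of degree $h^0_{G_i}(D_i)$, such that $|D_i-E_i| = \emptyset$ on $G_i$. Suppose that $D_1+D_2+w-E_1-E_2$ is equivalent to an effective divisor on $G$. Every principal divisor on $G$ splits as $\dv f = \dv(f|_{G_1})+\dv(f|_{G_2})$, so there are divisors $F_i \sim D_i-E_i$ on $G_i$ with $F_1+F_2+w$ effective. Each $F_i$ is then effective away from $w$. As $F_i$ is not effective, its coefficient at $w$ is at most $-1$. So $F_1+F_2+w$ is negative at $w$, a contradiction.
\end{proof}

\subsection{Attaching a sparse graph to a once-marked graph}

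\begin{prop}\label{prop:step}
Suppose that $(G_1,v_1)$ is Brill--Noether general, that $(G_2,u_2,v_2)$ is $k$-sparse, and that $G$ is obtained by identifying $v_1$ with $u_2$. If $k > g_1+g_2$, then $(G,v_2)$ is Brill--Noether general.
\end{prop}

\begin{proof}
Let $L$ be a divisor of degree $g-1$ on $G$, split as in \eqref{eq:split}. For every $t \in \Z$,
$$L+tv_2 = (L_1+tv_1) + \big(L_2+t(v_2-u_2)\big) + w.$$
Apply Lemma \ref{lem:glue} and subtract $t^+$ from both sides to obtain
\begin{equation}\label{eq:step}
e_{L,v_2}(t) \leq e_{L_1,v_1}(t) + h^0_{G_2}\big(L_2+t(v_2-u_2)\big).
\end{equation}
Sum this over any set $I$ of $k$ consecutive integers. The first term on the right contributes at most $g_1$ by Lemma \ref{lem:diag}, and the second contributes $N_k(L_2) \leq g_2$. Hence
$$\sum_{t \in I} e_{L,v_2}(t) \leq g < k.$$
The support of $e_{L,v_2}$ therefore contains no such set $I$. Being an interval, it is contained in one. For that choice of $I$, the inequality reads $\sum_{t \in \Z} e_{L,v_2}(t) \leq g$, and Lemma \ref{lem:diag} completes the proof.
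\end{proof}

\begin{rema}
The corresponding step in \cite[Theorem 6.6]{PS} requires a second marked point on $G_1$ for which all divisors are submodular. Pflueger and Solomon predicted that this hypothesis could be dropped \cite[Remark 6.7]{PS}. Propositions \ref{prop:count} and \ref{prop:step} confirm their prediction.
\end{rema}

\subsection{Joining two halves of a chain}

The next statement is \cite[Proposition 6.14]{PS}, an analog of the additivity of the Brill--Noether number for limit linear series \cite{EH}. The proof in \cite{PS} counts a rectangle by rows; we count it by diagonals.

\begin{prop}\label{prop:join}
If $(G_1,v_1)$ and $(G_2,v_2)$ are Brill--Noether general, then so is the graph $G$ obtained by identifying $v_1$ with $v_2$.
\end{prop}

\begin{proof}
Let $D$ be a divisor on $G$ of degree $d$ and rank at least $r \geq 0$, and put $p = h^0(D)$ and $q = h^1(D)$. Then $r+1 \leq p$ and $g-d+r \leq q$, so it suffices to show that $pq \leq g$. The divisor $L = D-(p-q)w$ has degree $g-1$; split it as in \eqref{eq:split}. For every $t \in \Z$ we have $D = (L_1+tv_1)+(L_2+(p-q-t)v_2)+w$, so Lemma \ref{lem:glue} gives
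$$p-t^+-(p-q-t)^+ \leq e_{L_1,v_1}(t)+e_{L_2,v_2}(p-q-t).$$
The pairs $(i,j) \in \{1,\dots,p\} \times \{1,\dots,q\}$ with $i-j = t$ correspond to the integers $i$ with $t^+ < i \leq p-(p-q-t)^+$. Their number is the positive part of the left side, so it is at most the right side. Summing over $t$ and using Lemma \ref{lem:diag}, we get $pq \leq g_1+g_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sparse} and \ref{thm:chain}]
By Proposition \ref{prop:count}, it suffices to prove Theorem \ref{thm:sparse}. A single marked vertex is Brill--Noether general, since its function $e_{L,v}$ is zero. Part 1) follows by attaching $G_1,\dots,G_\ell$ to it in turn and applying Proposition \ref{prop:step} each time.

For part 2), put $a_i = g_1+\dots+g_i$ and $b_i = g_i+\dots+g_\ell$. The difference $a_i-b_i$ is nondecreasing in $i$, and $a_1 \leq b_1$. Let $j$ be the last index with $a_j \leq b_j$. Then $k_i > a_i$ for $i \leq j$, and $k_i > b_i$ for $i > j$. By part 1), the chain $G_1,\dots,G_j$ marked at $v_j$ is Brill--Noether general. Since sparseness is symmetric in the marked points, so is the reversed chain $G_\ell,\dots,G_{j+1}$ marked at $u_{j+1}$; if $j = \ell$, we take this chain to be a single vertex. Proposition \ref{prop:join} now shows that $G$ is Brill--Noether general.
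\end{proof}

\end{document}
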